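\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Multicritical fixed point of spin glasses\\ on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Ising spin glass has a multicritical fixed point on the
Nishimori line of every hierarchical lattice generated by a two-terminal cell.
This fixed point is frustrated, has finite couplings, and differs from the
percolation fixed point. It belongs to a compact set with the same properties
that attracts all frustrated critical trajectories. Duality is broken
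throughout this set, so the original and dual flows do not merge. For dual
pairs of series-parallel lattices, we also derive an inequality between the
locations of the two multicritical points that is stronger than the
information-percolation bound.
\end{abstract}

\section{INTRODUCTION}

Duality and gauge symmetry give remarkably accurate estimates of the
multicritical point of spin glasses \cite{NN,TSN}, and the estimates improve
when renormalization is added \cite{ONB,Ohzeki}. As presented by Nishimori and
Ohzeki \cite{NO}, this framework rests on two assumptions. First, the
multicritical point flows to an unstable fixed point $C$. Second, its dual
flows to the same point.

The evidence for $C$ comes from scaling arguments \cite{LH} and from numerical
renormalization \cite{HB,ONB}. Its distinction from percolation is also a
numerical finding \cite{HPP}. Recent analytical estimates \cite{English,MT}
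remain approximate. On the square lattice, simulations give
$p_c=0.8907788(4)$ and indicate a small violation of duality \cite{WDZ}.
Rigorous renormalization is available for symmetric disorder on diamond
lattices \cite{CE}, but we know of no proof that the fixed point on the
Nishimori line exists.

We construct $C$, with no small parameter, and show that the second assumption
is false. The main difficulty is that the percolation fixed point lies on the
same critical surface, so a general fixed point theorem might return only that
point. We exclude it by proving that it repels every frustrated perturbation.
We then obtain a rigorous duality inequality for the locations of
multicritical points. Our results do not add digits to the estimates for the
square lattice, and we do not prove that $C$ is unique.

\section{MULTICRITICAL POINT}

The unit cell is a finite connected graph with $N$ bonds and two terminals
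$a,b$. Every path joining the terminals, and every cut separating them, is
assumed to contain at least two bonds. The lattice $G_0$ is a single bond, and
$G_{s+1}$ is the cell with each bond replaced by $G_s$.

For a bond $e=(ij)$ with coupling $K_e$, put $u_e=\tanh K_e$ and
$\sigma_e=\sigma_i\sigma_j$. Summing over the internal spins gives an effective
bond $m=\tanh K'$, where
\begin{equation}
m=R(u)=\frac{\sum_\sigma\sigma_a\sigma_b\prod_e(1+u_e\sigma_e)}
{\sum_\sigma\prod_e(1+u_e\sigma_e)} .\label{R}
\end{equation}
Bonds are independent, and $[\cdots]$ denotes the disorder average. A
distribution is on the Nishimori line (NL) if, given $t=|u|$, we have $u=\pm t$
with probability $(1\pm t)/2$. It is thus specified by the law $W$ of $t$. Let
$\X$ be the compact convex set of all laws on $[0,1]$, with the weak topology.
We recall in Sec.~3 that Eq.~(\ref{R}) defines a continuous map $\R:\X\to\X$.

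The point masses $\delta_0$ and $\delta_1$ are the paramagnetic and
ferromagnetic fixed points. The critical set $\K$ consists of the laws that
flow to neither. The $\pm J$ model with a fraction $p$ of positive bonds is
$\delta_{2p-1}$. Both basins are open, so $\delta_{2p_c-1}\in\K$ for some
$p_c\in(1/2,1)$. We call any such $p_c$ multicritical.

A bond with $t=1$ is called rigid. On the laws $(1-q)\delta_0+q\delta_1$, the
map is $q\mapsto\rho(q)$, the probability that the terminals of the cell are
connected in bond percolation. Moore and Shannon \cite{MS} proved that $\rho$
has a unique fixed point $q_c\in(0,1)$ and that $\rho'(q_c)>1$. Moreover
$\rho(q)<q$ on $(0,q_c)$ and $\rho(q)>q$ on $(q_c,1)$. The percolation fixed
point is $P=(1-q_c)\delta_0+q_c\delta_1$.

We measure frustration by
\begin{equation}
F(W)=[f(u)],\qquad f(u)=u^2(1-u^2).
\end{equation}
It vanishes exactly when there are no negative bonds, and the probability of a
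negative bond is at least $F/4$.

\begin{theorem}
For every unit cell there are a compact set $\A\subset\K$ and positive
constants $c,c_1,c_2$ with the following properties.
\begin{enumerate}
\item[(i)] $\A$ contains a fixed point $C$ of $\R$.
\item[(ii)] If $W\in\K$ and $W\ne P$, all limit points of $\R^sW$ lie in $\A$.
This includes the $\pm J$ model at $p_c$.
\item[(iii)] Every $W\in\A$ satisfies $F(W)\ge c$ and
${\rm Prob}(|K|>k)\le c_1\exp(-c_2k^{\ln2/\ln N})$ for all $k>0$.
\item[(iv)] Every $W\in\K$, and in particular $C$, is unstable toward both
phases: for $0<\varepsilon\le1$ and $\ell=0,1$, the law
$(1-\varepsilon)W+\varepsilon\delta_\ell$ flows to $\delta_\ell$.
\end{enumerate}
\end{theorem}

A frustrated critical trajectory therefore neither approaches percolation nor
develops infinitely strong bonds. The constants do not depend on the initial
distribution.

For a dual pair of lattices, the duality conjecture \cite{TSN} reads
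$H(p_{c1})+H(p_{c2})=1$, with $H$ the binary entropy. Numerically it is only
approximate \cite{HB}. Put $\theta_i=(2p_{ci}-1)^2$. The
information-percolation bound \cite{AB,PW}, together with $q_{c1}+q_{c2}=1$,
gives the rigorous relation $\theta_1+\theta_2\ge1$. We strengthen it for cells
built by series and parallel composition. The dual of such a cell is obtained
by exchanging the two operations.

\begin{theorem}
For every dual pair of series-parallel hierarchical lattices,
\begin{equation}
\theta_1+\theta_2\ \ge\ 1+\tfrac15\,\theta_1\theta_2 .\label{dualineq}
\end{equation}
\end{theorem}

In particular $\max(p_{c1},p_{c2})>0.8632$, whereas the percolation bound gives
$0.8535\cdots$.

\section{GAUGE SYMMETRY}

We collect the standard facts that we need \cite{N81,Iba}. Consider any finite
graph with independent NL bonds. Draw uniform signs $X_i$, and put
$y_{ij}=u_{ij}X_iX_j$ and $U=X_aX_b$. The likelihood of $y$ is proportional to
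$\prod(1+y_{ij}X_iX_j)$. Bayes' rule and a gauge transformation then give
\begin{equation}
R(y)=\mathbb E(U\mid y),\qquad m=R(u)=U\,R(y).\label{bayes}
\end{equation}
Hence $m$ is again on the NL, also conditionally on the magnitudes $t=(t_e)$.

For continuous $\psi$, the average $[\psi(m)\mid t]$ is continuous on
$[0,1]^N$. Indeed, the denominator of Eq.~(\ref{R}) can vanish only for sign
patterns of vanishing probability. Thus $\R$ is continuous.

Define
\[
V=[u]=[u^2],\qquad B=[e^{-K}]=[\sqrt{1-u^2}\,],
\]
so that $1-V\le B\le\sqrt{1-V}$. Deleting a bond discards an observation in
Eq.~(\ref{bayes}). By Jensen's inequality, this can only lower $V$ and raise
$B$ for the effective bond. Let $m^{e,\ell}$ be the value of $m$ with $u_e$ set
to $\ell=0$ or $1$. Orthogonality of martingale increments gives
\begin{equation}
[(m^{e,\ell})^2]-[m^2]=(2\ell-1)\,[(m^{e,\ell}-m)^2].\label{mart}
\end{equation}

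The dependence on a single bond is
\begin{equation}
m=m^{e,0}+\frac{D\,u_e}{1+g\,u_e},\qquad g=\langle\sigma_e\rangle,\quad
D=\langle\sigma_a\sigma_b\sigma_e\rangle-g\langle\sigma_a\sigma_b\rangle ,
\label{mob}
\end{equation}
where the thermal averages are taken without $e$. Here $|g|<1$ unless $D=0$.
Given the other observations, $y_e=\pm t_e$ with probability
$(1\pm t_e\tilde g)/2$, where $\tilde g=\pm g$ is the gauge transform of $g$. A
bond of magnitude $t_e$ therefore raises $[m^2]$ by
$[D^2t_e^2/(1-g^2t_e^2)]$. This is at most $t_e^2$ times the gain from a rigid
bond. Replacing the bonds one at a time by percolation bonds, we recover the
bound of Refs.~\cite{AB,PW},
\begin{equation}
V(\R W)\le\rho(V(W)).\label{perc}
\end{equation}

On the ordered side we use a Peierls bound, as in Ref.~\cite{DKLP}. Let $Z_\pm$
be the partition function restricted to $\sigma_a\sigma_b=\pm1$. A
configuration in $Z_-$ has $\sigma_e=-1$ on some minimal cut $S$ between the
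terminals. Flipping one side of $S$ shows that
$Z_-/Z_+\le\sum_S\prod_{e\in S}e^{-2K_e}$. Taking square roots and averaging,
we obtain
\begin{equation}
B(\R W)\le\kappa(B(W)),\qquad \kappa(v)=\sum_Sv^{|S|}.\label{cut}
\end{equation}
Since $|S|\ge2$, there is a unique $z\in(0,1]$ with $\kappa(z)=z$, and
$\kappa(v)<v$ on $(0,z)$.

It follows that $W$ flows to $\delta_0$ exactly when some iterate has $V<q_c$,
and to $\delta_1$ exactly when some iterate has $B<z$. The two basins are open,
$\K$ is compact, $\R\K\subset\K$, and
\begin{equation}
q_c\le V\le1-z^2\quad\text{on }\K.\label{window}
\end{equation}

\section{RENORMALIZATION FLOW ON THE CRITICAL SURFACE}

\subsection{Repulsion from percolation}

Linearization around $P$ is not sufficient. A law near $P$ may put all its mass
close to $0$ and $1$, and none exactly there. The following estimate covers
such laws too.

\begin{lemma}
There are $\mu>1$ and an open neighbourhood $\N$ of $P$ such that
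$F(\R W)\ge\mu F(W)$ for all $W\in\N$.
\end{lemma}

\pf Let $0<h<1/2$. Call a bond $e$ of the cell $h$-pivotal if all other
magnitudes are within $h$ of $0$ or $1$ and if, after they are rounded to
closed or open, the state of $e$ decides whether the terminals are connected.
We claim that for each $\eta>0$ there is $h$ such that
\begin{equation}
[f(m)\mid t]\ \ge\ (1-\eta)\sum_{e\ h\text{-pivotal}}f(t_e)
\qquad\text{for all }t\in[0,1]^N.\label{local}
\end{equation}
Reducing $h$ can only reduce the right-hand side. By compactness it suffices to
prove Eq.~(\ref{local}) near each point $t^0$, with $h$ depending on $t^0$.

If two or more coordinates of $t^0$ lie in $(0,1)$, no bond is $h$-pivotal near
$t^0$ for small $h$. If only $t^0_e$ lies in $(0,1)$, then only $e$ can be
$h$-pivotal. When it is, $m=u_e$ at $t^0$, so
$[f(m)\mid t^0]=f(t^0_e)>0$ and continuity gives the claim.

There remain the corners of the cube, which are percolation configurations. Let
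$Q$ be the set of pivotal bonds of the corner $t^0$. Below, $o(1)$ refers to
$t\to t^0$.

Suppose first that the terminals are disconnected. Flipping the open cluster of
$a$ changes each weight by a factor $1+o(1)$. Hence $m=o(1)$ and
$f(m)=(1-o(1))m^2$. For $e\in Q$, choose a path $\gamma_e$ between the
terminals made of $e$ and open bonds. Put
\[
Y=\sum_{e\in Q}\ \prod_{e'\in\gamma_e}y_{e'},\qquad \Sigma=\sum_{e\in Q}t_e^2 .
\]
Then $\mathbb E(UY)=(1-o(1))\Sigma$. Each $e\in Q$ belongs to $\gamma_e$ only,
so $\mathbb EY^2\le\Sigma+\Sigma^2$. Equation (\ref{bayes}) and the
Cauchy--Schwarz inequality give, for $\Sigma>0$,
\[
[m^2\mid t]\ge\frac{(\mathbb E\,UY)^2}{\mathbb EY^2}\ge(1-o(1))\Sigma .
\]
Since $f(t_e)\le t_e^2$, Eq.~(\ref{local}) follows.

Suppose next that the terminals are connected. With probability $1-o(1)$ all
open bonds are positive, and we restrict the average to this event. Let $Z_0$
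be the total weight of the configurations that satisfy every open bond. All
other configurations together weigh $o(Z_0)$. Thus $Z_+=(1+o(1))Z_0$ and
$L=Z_-/Z_+=o(1)$. Each $e\in Q$ is a bridge of the open graph separating the
terminals. The configurations that violate $e$ and no other open bond
contribute $(1+o(1))Z_0(1-t_e)/2$ to $Z_-$. With $m=(1-L)/(1+L)$ we find
\[
f(m)=(4-o(1))L\ge(1-o(1))\sum_{e\in Q}2(1-t_e).
\]
Since $f(t_e)\le2(1-t_e)$, Eq.~(\ref{local}) follows again.

Whether $e$ is $h$-pivotal does not depend on $t_e$. Averaging
Eq.~(\ref{local}) therefore gives
\[
F(\R W)\ge(1-\eta)F(W)\sum_e{\rm Prob}(e\text{ is $h$-pivotal}).
\]
As $W\to P$, the sum tends to $\rho'(q_c)$ by Russo's formula. Choose $\eta$ so
that $(1-\eta)\rho'(q_c)>1$.\qed

\subsection{Exclusion of rigid bonds}

The effective bond is rigid exactly when a path of rigid bonds joins the
terminals. Hence
\begin{equation}
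(\R W)(\{1\})=\rho\bigl(W(\{1\})\bigr).\label{atom}
\end{equation}

\begin{lemma}
If $W\in\K$ and $W(\{1\})\ge q_c$, then $W=P$.
\end{lemma}

\pf By Eq.~(\ref{atom}), a law whose atom at $1$ exceeds $q_c$ flows to
$\delta_1$. Therefore $\R^sW=q_c\delta_1+(1-q_c)W_s$, with $W_s$ a law on
$[0,1)$. Put $\beta(t)=\sqrt{1-t^2}$ and $v_s=\int\beta^\alpha\,dW_s$, where
$0<\alpha\le1$.

Fix magnitudes on the cell for which there is no rigid path. Let $Q$ be the set
of bonds joining the rigid cluster of $a$ to that of $b$. Deleting all other
non-rigid bonds leaves the coupling $\sum_{e\in Q}K_e$ and can only raise $B$.
Thus $[\beta(m)\mid t]\le\prod_Q\beta(t_e)$, and Jensen's inequality gives
$[\beta(m)^\alpha\mid t]\le\prod_Q\beta(t_e)^\alpha$. Given the set of rigid
bonds, the other magnitudes are independent with law $W_s$. Hence
\[
v_{s+1}\le\Gamma(v_s),\qquad
\Gamma(v)=\mathbb E_{q_c}\bigl(v^{|Q|}\bigm|\text{no rigid path}\bigr).
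\]
The set $Q$ consists of the closed pivotal bonds, so
\[
\Gamma'(1)=\frac{(1-q_c)\rho'(q_c)}{1-\rho(q_c)}=\rho'(q_c)>1 .
\]
Thus $\Gamma$ is the generating function of a supercritical branching process.
Its iterates, started anywhere in $[0,1)$, converge to the extinction
probability $v_*<1$, which does not depend on $\alpha$.

If $W\neq P$, then $v_0<1$. A limit point $W_\infty$ of $\R^sW$ then satisfies
$\int\beta^\alpha dW_\infty\le(1-q_c)v_*$ for every $\alpha\in(0,1]$. Letting
$\alpha\to0$ gives $W_\infty(\{1\})>q_c$, which contradicts
$W_\infty\in\K$.\qed

\subsection{The critical attractor}

We now prove (ii) and (iii). The only zero of $F$ on $\K$ is $P$. Also $F(W)>0$
implies $F(\R W)>0$, because $0<m<1$ when all $u_e$ lie in $(0,1)$. By Lemma~1
and the boundedness of $F$, every trajectory in $\K\setminus\{P\}$ visits the
compact set $\K\setminus\N$. Define
\[
c=\min_{\K\setminus\N}F\circ\R>0,\qquad \K_c=\{W\in\K:F(W)\ge c\},\qquad
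\A=\bigcap_{s\ge0}\R^s\K_c .
\]
Every such trajectory enters $\K_c$. Moreover $\R\K_c\subset\K_c$, by Lemma~1
inside $\N$ and by the definition of $c$ outside it. The sets $\R^s\K_c$ are
therefore compact and nested. This proves (ii), the bound $F\ge c$, and
$\R\A=\A$.

The atom $W(\{1\})$ is upper semicontinuous, so it attains a maximum $q^*$ on
$\A$. Lemma~2 gives $q^*<q_c$, while $\R\A=\A$ and Eq.~(\ref{atom}) give
$q^*=\rho(q^*)$. Hence $q^*=0$. The continuous functions $\int t^n\,dW$ thus
decrease to zero on $\A$, and do so uniformly by Dini's theorem. Consequently
\[
\pi(k)=\sup_{W\in\A}{\rm Prob}(|K|>k)\to0\qquad(k\to\infty).
\]
If no path with all $|K_e|>k$ joins the terminals, some cut has all
$|K_e|\le k$, and then $|K'|\le Nk$. Using $\R\A=\A$ again, we obtain
\[
\pi(Nk)\le\rho(\pi(k))\le N^2\pi(k)^2 .
\]
Choose $k_0>0$ with $N^2\pi(k_0)\le e^{-1}$. Then
$N^2\pi(N^jk_0)\le\exp(-2^j)$ for all $j\ge0$, which completes (iii).

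\subsection{Existence of the fixed point}

The idea of discarding a repelling fixed point by a topological argument goes
back to Browder \cite{Browder}. We combine it with the three-solution argument
of Amann \cite{Amann}.

The map $W\mapsto(2^{-n}\int t^ndW)_{n\ge1}$ identifies $\X$ with a compact
convex subset of $\ell^2$. A continuous self-map of such a set has an integer
index on each relatively open subset with no fixed point on its boundary
\cite{Amann}. The index is additive and homotopy invariant. It equals one for a
constant map into the subset, and it vanishes if the subset contains no fixed
point.

Let $O_0=\{V<q_c/2\}$ and $O_1=\{B<z/2\}$. These sets are open and convex, and
their closures are disjoint because $V+B\ge1$. Consider
\[
\R_\varepsilon W=(1-\varepsilon)\R W+\varepsilon\delta_{1/2}.
\]
By Eqs.~(\ref{perc}) and (\ref{cut}), $\R_\varepsilon$ maps
$\overline{O_\ell}$ into $O_\ell$ for small $\varepsilon>0$. The straight-line
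homotopy to the constant $\delta_\ell$ shows that the index on each $O_\ell$ is
one. The index on $\X$ is also one. The complement of
$\overline{O_0}\cup\overline{O_1}$ therefore has index $-1$ and contains a
fixed point $W_\varepsilon$.

If $(1-\varepsilon)\mu\ge1$, Lemma~1 gives
\[
F(\R_\varepsilon W)\ge F(W)+\varepsilon f(1/2)>F(W)\qquad(W\in\N),
\]
so $W_\varepsilon\notin\N$. Let $C$ be a limit point of $W_\varepsilon$ as
$\varepsilon\to0$. Then $\R C=C$, and $C$ lies outside $O_0\cup O_1\cup\N$.
Hence $C\in\K\setminus\{P\}$, and $C\in\A$ by (ii). This proves (i).

\subsection{Instability}

It remains to show that $C$ is a transition point and does not represent an
intermediate phase. We use the orthogonal decomposition of Efron and Stein
\cite{ES}. Write ${\rm Var}_e$ for the variance over $u_e$ alone.

\begin{lemma}
Let the bonds of the cell have a common NL law with $V\le1-z^2$. For $|g|<1$,
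put $\phi=R(u)/(1+gR(u))$. Then
\[
\sum_e[{\rm Var}_e\,\phi]\ge\lambda\,{\rm Var}\,\phi,\qquad
\lambda=(1-z^{2N}/8)^{-1}>1 .
\]
\end{lemma}

\pf Fix $e$ and an endpoint of $e$ that is not a terminal. Let $E$ be the set
of the other bonds at this endpoint. Reversing the signs $\tau$ of the bonds in
$E$ reverses the sign of $D$ in Eq.~(\ref{mob}).

Condition on everything except $\tau$, and let $\nu$ be the law of $\tau$. If
no bond of $E$ is rigid, the event $\{D\le0\}$ and its reflection cover all
$\tau$. Therefore
\[
\prod_{e'\in E}\sqrt{1-t_{e'}^2}=\sum_\tau\sqrt{\nu(\tau)\nu(-\tau)}
\le2\sqrt{\nu(D\le0)} .
\]
If some bond of $E$ is rigid, the inequality is trivial. Squaring and averaging
gives ${\rm Prob}(D\le0)\ge\eta$, with $\eta=z^{2N}/4$. The same bound holds
for $\{D\ge0\}$.

For two fixed values $u_e>u_e'$, the difference
$\Delta=\phi(u_e)-\phi(u_e')$ has the sign of $D$. By the Cauchy--Schwarz
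inequality, its average over the other bonds obeys
$[\Delta]^2\le(1-\eta)[\Delta^2]$. We now average over independent $u_e,u_e'$.
In terms of the Efron--Stein decomposition $\phi=\sum_A\phi_A$, the result is
\[
[\phi_{\{e\}}^2]\le(1-\eta)[{\rm Var}_e\,\phi].
\]
Put $I=\sum_e[{\rm Var}_e\,\phi]=\sum_A|A|\,[\phi_A^2]$. Then
$2\,{\rm Var}\,\phi\le I+\sum_e[\phi_{\{e\}}^2]\le(2-\eta)I$.\qed

To prove (iv), let $V_s(\varepsilon)$ be the value of $V$ after $s$ steps from
$(1-\varepsilon)W+\varepsilon\delta_\ell$. Differentiating the product measure
on $G_s$ and using Eq.~(\ref{mart}), we find
\begin{equation}
(2\ell-1)(1-\varepsilon)\frac{dV_s}{d\varepsilon}
=\sum_{e\in G_s}[(m-m^{e,\ell})^2]\ \ge\ \sum_{e\in G_s}[{\rm Var}_e\,m].
\label{deriv}
\end{equation}
The inequality holds because $m^{e,\ell}$ does not depend on $u_e$. In
particular, $V_s$ is monotone in $\varepsilon$.

Suppose that the law with $\varepsilon=\varepsilon_0>0$ does not flow to
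$\delta_\ell$. Then, for every $j$, we have $V_j(\varepsilon_0)\ge q_c$ if
$\ell=0$, and $V_j(\varepsilon_0)\le1-z^2$ if $\ell=1$. By monotonicity and
Eq.~(\ref{window}), it follows that $q_c\le V_j(\varepsilon)\le1-z^2$ for all
$j$ and all $\varepsilon\le\varepsilon_0$.

The lattice $G_s$ consists of $N^{s-j}$ copies of $G_j$. Let $I_j$ be the sum,
over these copies, of the averaged variance of $m$ with respect to the bonds of
one copy. Each copy acts as a single bond, so Eq.~(\ref{mob}) applies to it,
with $D$ and $g$ determined by the bonds outside. Lemma~3 therefore gives
$I_{j-1}\ge\lambda I_j$. Since $I_s={\rm Var}\,m=V_s(1-V_s)$, the right-hand
side of Eq.~(\ref{deriv}) is $I_0\ge\lambda^sq_cz^2$. Integration over
$\varepsilon$ yields $1\ge\varepsilon_0\lambda^sq_cz^2$, which is false for
large $s$. This completes the proof of Theorem~1.

\section{REPLICA AND DUALITY}

\subsection{Separation of the original and dual flows}

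The replicated edge Boltzmann factors and their duals are \cite{NO,ONB}
\[
x_k=[e^{(n-2k)K}],\qquad x_k^*=2^{n/2}[\cosh^{n-k}K\,\sinh^kK].
\]
The quenched system corresponds to $n=0$, where $x_1/x_0=[e^{-2K}]$ and
$x_1^*/x_0^*=V$. For each magnitude $t<1$ on the NL,
\[
[e^{-2K}\mid t]=\frac{1+t}2\,\frac{1-t}{1+t}+\frac{1-t}2\,\frac{1+t}{1-t}=1,
\]
while a rigid bond contributes zero. Hence $x_1/x_0=1-W(\{1\})$. For a
self-dual cell, both ratios equal $1/2$ at $P$, as the second assumption of
Sec.~1 requires. Theorem~1(iii) and Eq.~(\ref{window}), however, give
\begin{equation}
x_1/x_0=1,\qquad x_1^*/x_0^*\le1-z^2\qquad\text{throughout }\A .
\end{equation}
Thus $\A$ is a positive distance from its dual image. In particular $C$ is not
self-dual, and the two quenched flows have no common limit point.

\subsection{Duality inequality for the multicritical points}

Duality can still be used rigorously, through comparison with a model that has
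a single coupling. We take the random-cluster model with cluster weight $4/5$,
written in terms of transmissivities \cite{TL}. Its duality map is the
decreasing involution
\[
w(\xi)=\frac{1-\xi}{1-\xi/5},\qquad 0\le\xi\le1 .
\]
To an NL bond we assign $T=w([w(u^2)])$. For the $\pm J$ model, $T=(2p-1)^2$.

\begin{lemma}
Two independent NL bonds satisfy $T\le T_1T_2$ in series and
$w(T)\ge w(T_1)w(T_2)$ in parallel.
\end{lemma}

\pf In series, $m=u_1u_2$. For $0\le\xi\le1$, the function
\[
v\mapsto w(\xi\,w(v))=\frac{5(1-\xi)+(5\xi-1)v}{5-\xi-(1-\xi)v}
\]
is nondecreasing on $[0,1]$. Its denominator is positive and nonincreasing, so
it is also convex. Jensen's inequality, applied to $v=w(u_1^2)$ and then to
$v=w(u_2^2)$, gives $[w(m^2)]\ge w(T_1T_2)$.

In parallel, $m=(u_1+u_2)/(1+u_1u_2)$. Fix $\xi=u_1^2$ and $\zeta=u_2^2$. It
suffices to prove $[w(m^2)\mid\xi,\zeta]\ge w(\xi)w(\zeta)$, and we may assume
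$\xi,\zeta<1$. The product $u_1u_2$ equals $\pm\sqrt{\xi\zeta}$ with
probability $(1\pm\sqrt{\xi\zeta})/2$. With $d=1-(\xi+\zeta)/5$, this gives
\[
[w(m^2)\mid\xi,\zeta]=
\frac{(1-\xi)(1-\zeta)\,(d-\frac35\xi\zeta)}{(d+\xi\zeta)^2-\frac{64}{25}\xi\zeta},
\qquad
w(\xi)w(\zeta)=\frac{(1-\xi)(1-\zeta)}{d+\frac1{25}\xi\zeta}.
\]
Both denominators are positive, and the claim follows from
\[
(d-\tfrac35\xi\zeta)(d+\tfrac1{25}\xi\zeta)-(d+\xi\zeta)^2+\tfrac{64}{25}\xi\zeta
=\tfrac{64}{125}\,\xi\zeta\,(\xi+\zeta-2\xi\zeta)\ge0 .
\]
\qed

We now prove Theorem~2. Give all bonds of cell $i$ the value $T$, and compose
them by the increasing rules $T_1T_2$ and $w(w(T_1)w(T_2))$. Call the result
$r_i(T)$. Lemma~4 gives $T(\R W)\le r_i(T(W))$, and duality gives
$r_2=w\circ r_1\circ w$.

Put $l(T)=\ln\{T/(1-T)\}$. For the series rule,
\[
dl(T_1T_2)=\frac{(1-T_1)\,dl(T_1)+(1-T_2)\,dl(T_2)}{1-T_1T_2}.
\]
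The two coefficients are positive and their sum exceeds one. The same holds for
the parallel rule, because $l(w(T))=-l(T)+\ln(5/4)$. By induction on the cell,
$l(r_i(T))-l(T)$ is strictly increasing on $(0,1)$.

If $r_i(\theta_i)<\theta_i$, the iterates of $r_i$ from $\theta_i$ would
therefore decrease to zero. The $\pm J$ model at $p_{ci}$ would then flow to
$\delta_0$, contrary to criticality. Hence $r_i(\theta_i)\ge\theta_i$ for
$i=1,2$. For $i=2$ this means $r_1(w(\theta_2))\le w(\theta_2)$. Strict
monotonicity of $l\circ r_1-l$ now gives $w(\theta_2)\le\theta_1$, which is
Eq.~(\ref{dualineq}).

\section{CONCLUSION}

The unstable fixed point assumed in the duality theory of the multicritical
point exists on every hierarchical lattice considered here. It is frustrated
and has finite couplings, and all frustrated critical trajectories approach a
compact set with these properties. The assumed merging of the original and dual
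flows does not occur. For series-parallel lattices, duality nevertheless
constrains the locations of the multicritical points through
Eq.~(\ref{dualineq}).

Two questions remain open. One is whether $\A$ consists of $C$ alone, which
would establish full universality. The other is whether Eq.~(\ref{dualineq})
extends to all planar lattices, including the square lattice.

\end{document}
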